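\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{X}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\Wh}{\mathrm{Wh}}

\begin{document}
\title[Sharp distance estimates for $\Out(F_n)$]{Sharp Distance Estimates in the Graphs of Free Factors and Free Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Outer Space, Free Factor Graph, Free Splitting Graph, Translation Length}

\begin{abstract}
Let $\FF_n$ denote the free factor graph of the free group $F_n$. Bestvina and Feighn showed that the projection from Outer space to $\FF_n$ is coarsely Lipschitz. We show that its optimal Lipschitz constant $\kappa_n$ satisfies $2/\kappa_n=\log n+O(1)$. The lower bound on $\kappa_n$ comes from an explicit automorphism and a nesting lemma for free factors. With a second nesting lemma, we determine the order of the least positive translation length on the free splitting graph: it is $n^{-2}$ for $\Out(F_n)$, and $n^{-1}$ for its Torelli subgroup.
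\end{abstract}

\maketitle

\section{Introduction}

Let $F=F_n$ be the free group with basis $x_1,\dots,x_n$, where $n\geq3$. The \textit{free factor graph} $\FF_n$ has a vertex for each conjugacy class of nontrivial proper free factors. Two vertices are adjacent if they have representatives one of which contains the other. \textit{Outer space} $\CV_n$ is the space of marked metric graphs of rank $n$ and total length $1$ with all valences at least $3$. Its \textit{Lipschitz metric} $d_{\CV}(G,G')$ is the logarithm of the least Lipschitz constant of a map $G\to G'$ respecting the markings.

For $G\in\CV_n$, let $\pi(G)\subset\FF_n$ be the set of factors represented by proper connected subgraphs of $G$, and write
\[ d_{\FF}(G,G')=\mathrm{diam}\,(\pi(G)\cup\pi(G')). \]
Bestvina and Feighn \cite{BF} proved that $\FF_n$ is hyperbolic and that $\pi$ is coarsely Lipschitz. The constants may be taken independent of $n$ (see also \cite{DT}). Let $\kappa_n$ be the infimum of all $\kappa$ for which $d_{\FF}-\kappa\, d_{\CV}$ is bounded above. For the corresponding map from Teichm\"uller space to the curve graph in genus $g$, Gadre, Hironaka, Kent and Leininger \cite{GHKL} showed that the optimal constant is comparable to $1/\log g$. To our knowledge, it was not known whether $\kappa_n$ tends to zero. Our main result gives its asymptotics, including the leading coefficient:

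\begin{theorem}\label{main}
For every $n\geq3$,
\[ \frac{2}{\log(3n+25)}\leq\kappa_n\leq\frac{2}{\log(n-1)}. \]
Moreover, $d_{\FF}(G,G')\leq 2\,d_{\CV}(G,G')/\log(n-1)+9$ for all $G,G'\in\CV_n$.
\end{theorem}

The lower bound needs a path that advances through $\FF_n$ at nearly the greatest possible speed. It is supplied by the following theorem:

\begin{theorem}\label{tool}
For every $n\geq3$ there is an automorphism $\psi$ of $F_n$, sending each $x_i$ to a positive word of length at most $3n+25$, such that for all $k\geq1$,
\[ d_{\FF}\big(\langle x_1\rangle,\psi^k\langle x_1\rangle\big)\geq 2k. \]
\end{theorem}

For $\varphi\in\Out(F_n)$, let $\tau_{\FF}(\varphi)=\lim d_{\FF}(A,\varphi^kA)/k$ be its \textit{translation length} on $\FF_n$. If $\varphi$ is fully irreducible, let $\lambda(\varphi)$ be its stretch factor.

\begin{question}
How large can $\tau_{\FF}(\varphi)/\log\lambda(\varphi)$ be in rank $n$?
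\end{question}

The version for pseudo-Anosov maps is studied in \cite{GHKL} and \cite{AT}. Corollary \ref{ratio} shows that the supremum is $(2+o(1))/\log n$.

We end the paper with two results about slow, rather than fast, motion. A \textit{free splitting} is a nontrivial minimal action of $F$ on a simplicial tree with trivial edge stabilizers. The \textit{free splitting graph} $\FS_n$ has as vertices the free splittings with one orbit of edges. Two of them are adjacent if both are collapses of a single free splitting. Write $\tau_{\FS}$ for translation length on $\FS_n$. Handel and Mosher characterized the elements with $\tau_{\FS}>0$ in \cite{HM}; many of them are reducible, and so have bounded orbits in $\FF_n$. In \cite{HMrel} they proved that the positive values of $\tau_{\FS}$ are bounded away from zero in each rank. Baik, Kim and Wu \cite{BKW} gave upper bounds for $\tau_{\FS}$ along fibered cones. For $H\leq\Out(F_n)$, let $L(H)$ be the infimum of the positive values of $\tau_{\FS}$ on $H$.

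\begin{question}
How fast does $L(\Out(F_n))$ decay with $n$?
\end{question}

\begin{theorem}\label{least}
For every $n\geq5$,
\[ \frac{1}{24(n-1)^2}\leq L(\Out(F_n))\leq\frac{8}{(n-4)^2}. \]
\end{theorem}

Let $\IA_n\leq\Out(F_n)$ be the \textit{Torelli subgroup}, the kernel of the action on $H_1(F_n;\mathbb{Z})$.

\begin{theorem}\label{torelli}
For every $n\geq5$,
\[ \frac{1}{4(n-1)}\leq L(\IA_n)\leq\frac{4}{n-4}. \]
\end{theorem}

These are the counterparts of the curve graph theorems of Gadre--Tsai \cite{GT} and Baik--Shin \cite{BS}.

\medskip
\textbf{How the estimates are obtained.}
For the upper bound in Theorem \ref{main}, we remove from a graph the few preimages of a well chosen point and find a cycle in what remains. Each step of length $2$ in $\FF_n$ then accounts for a factor $n-1$ of stretching. For curve graphs, the technique of gaining a power of the complexity at each step, by finding a cycle in an auxiliary graph, appears in work of Aougab \cite{Aou}.

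All of the lower bounds come from nesting lemmas in the sense of Masur and Minsky \cite{MM}: a property of one vertex passes to its neighbors after a controlled number of iterations. For Theorem \ref{tool}, the property is the absence of cancellation. We use a sequence of folds with a single illegal turn at each stage, as in the lone axes of Mosher and Pfaff \cite{MP}, together with Whitehead's cut vertex lemma. For Theorems \ref{least} and \ref{torelli}, the property is that one edge of a splitting separates the ends of every line in a given set. The subgroups $H_j$ in that argument are a version of the overlap subgroups of \cite{HMrel}. The use of a short cycle in a transition graph is from \cite{GT}, and the use of the Lefschetz number is from \cite{BS}.

Theorem \ref{main} leaves an additive gap of about $\log 3$ in $2/\kappa_n$, which we do not close.

\begin{conjecture}
The sequence $2/\kappa_n-\log n$ converges.
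\end{conjecture}

\textbf{Organization of the paper.} Section 2 contains the upper bound in Theorem \ref{main}. We construct $\psi$ and prove Theorem \ref{tool} in Section 3, and deduce the rest of Theorem \ref{main} in Section 4. Theorems \ref{least} and \ref{torelli} are proved in Sections 5 and 6.

\section{Upper Bounds on Distance in the Free Factor Graph}

Removing an interior point of an edge lowers the first Betti number of a graph by at most one. Hence a graph of rank $n$ still contains an embedded loop after any $n-1$ such points are removed. We first recall a fact from \cite{BF}.

\begin{lemma}\label{four}
The diameter of $\pi(G)$ is at most $4$.
\end{lemma}

\begin{proof}
A proper connected subgraph misses some edge. If that edge separates, the subgraph misses one of its sides, so in either case it misses a nonseparating edge. The complements of two nonseparating edges share an embedded loop, since $n\geq3$. This gives a path of length at most $4$.
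\end{proof}

\begin{proposition}\label{upper}
For all $G,G'\in\CV_n$,
\[ d_{\FF}(G,G')\leq\frac{2\,d_{\CV}(G,G')}{\log(n-1)}+9. \]
\end{proposition}

\begin{proof}
By \cite{FM}, any two points of $\CV_n$ are joined by a directed geodesic, and distances are realized by maps that are linear on edges. Put $m=\lfloor d_{\CV}(G,G')/\log(n-1)\rfloor+1$. Subdividing a geodesic into $m$ equal parts, we obtain $G=G_0,\dots,G_m=G'$ and maps $f_i:G_{i-1}\to G_i$, linear on edges and respecting the markings, with Lipschitz constants less than $n-1$. Since the graphs have total length $1$,
\[ \int_{G_i}\#f_i^{-1}(y)\,dy<n-1. \]
So we can choose $y_i\in G_i$ with at most $n-2$ preimages, which is neither a vertex nor the image of one. Let $y_0$ be any point of $G_0$ that is not a vertex.

For $1\leq i\leq m$, choose an embedded loop $\gamma_i\subset G_{i-1}$ missing $y_{i-1}$ and $f_i^{-1}(y_i)$. Its conjugacy class is primitive, and is carried both by $G_{i-1}\setminus y_{i-1}$ and by $G_i\setminus y_i$. Thus for $i<m$, both $\gamma_i$ and $\gamma_{i+1}$ are carried by $G_i\setminus y_i$. If the same component carries both, they lie in a common proper free factor. Otherwise they are primitive elements of complementary free factors, and suitable representatives generate a free factor of rank $2<n$. In both cases,
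\[ d_{\FF}(\langle\gamma_i\rangle,\langle\gamma_{i+1}\rangle)\leq2. \]
Finally, $\langle\gamma_1\rangle\in\pi(G)$, and $\langle\gamma_m\rangle$ is within $1$ of $\pi(G')$. By Lemma \ref{four}, $d_{\FF}(G,G')\leq4+2(m-1)+1+4$.
\end{proof}

\section{Proof of Theorem \ref{tool}}

The \textit{Whitehead graph} $\Wh(u)$ of a reduced word $u$ has vertices $x_1^{\pm1},\dots,x_n^{\pm1}$, and an edge $\{a^{-1},b\}$ for each two-letter subword $ab$. Note that $\Wh(u^{-1})=\Wh(u)$. We identify a conjugacy class with its cyclically reduced cyclic word, whose subwords are read cyclically. A graph is \textit{2-connected} if it is connected and has no cut vertex. We will need Whitehead's lemma, in the following form (see \cite{Sta}):

\begin{lemma}\label{whitehead}
If two nontrivial conjugacy classes $g,g'$ have representatives in a common proper free factor, then $\Wh(g)\cup\Wh(g')$ is not 2-connected.
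\end{lemma}

For distinct $a,b\in\{x_1,\dots,x_n\}$, the \textit{move} $(a,b)$ is the automorphism that sends $a$ to $ab$ and fixes the other basis elements. Call a positive word $u$ \textit{$a$-rigid} if the graph obtained from $\Wh(u)$ by deleting the vertex $a^{-1}$ is 2-connected.

\begin{lemma}\label{propagate}
Suppose that $u$ is $c$-rigid and that $c\in\{a,b\}$. Then the image $u'$ of $u$ under the move $(a,b)$ is $a$-rigid and contains the subword $ab$.
\end{lemma}

\begin{proof}
Every basis element occurs in $u$, so $u'$ contains $ab$. Each edge $\{a^{-1},z\}$ of $\Wh(u)$ gives an edge $\{b^{-1},z\}$ of $\Wh(u')$, and all other edges persist. If $c=a$, then $\Wh(u')-a^{-1}$ contains $\Wh(u)-a^{-1}$. If $c=b$, it contains the graph obtained from $\Wh(u)-b^{-1}$ by renaming the vertex $a^{-1}$ as $b^{-1}$. Either way it has a 2-connected spanning subgraph.
\end{proof}

\textbf{The automorphism $\psi$.} For $2\leq m\leq n$, let $\theta_m$ be the result of applying, from left to right, the moves
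\[ (x_2,x_1),\ (x_1,x_2),\ (x_3,x_1),\ (x_1,x_3),\ \dots,\ (x_m,x_1),\ (x_1,x_m). \]
Induction on $m$ shows that $\theta_m$ fixes $x_i$ for $i>m$, and that
\[ \theta_m(x_1)=x_1x_mx_{m-1}\cdots x_2,\qquad \theta_m(x_i)=x_ix_1x_mx_{m-1}\cdots x_i\quad(2\leq i\leq m). \]
Let $W=x_2^2x_3^2\cdots x_n^2x_2$. Let $\omega$ send $x_1$ to $x_1W$ and fix the other basis elements. It results from the moves $(x_1,w)$, where $w$ runs through the letters of $W$ from last to first. Define
\[ \psi=\theta_3\circ\omega\circ\theta_n. \]

Let $N$ be the total number of moves in this expression. Repeat them periodically to obtain a sequence $\nu_k=(a_k,b_k)$, $k\geq1$, with $\psi=\nu_N\circ\cdots\circ\nu_1$. Each of the three blocks begins with a move involving $x_1$, and ends with a move whose first entry is $x_1$. Inspecting the blocks themselves, we see that
\begin{equation}\label{linked}
a_N=x_1,\qquad\text{and}\qquad a_k\in\{a_{k+1},b_{k+1}\}\ \text{ for all }k\geq1.
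\end{equation}

\begin{lemma}\label{rigid}
Each $\psi(x_i)$ is $x_1$-rigid and has length at most $3n+25$.
\end{lemma}

\begin{proof}
The word $\omega\theta_n(x_i)$ contains $W$ and has length at most $(n+1)+(2n-1)=3n$. It contains $x_1$ once, $x_2$ at most five times, and $x_3$ at most four times. Applying $\theta_3$ adds $2$, $3$ and $2$ letters for each of these occurrences respectively, hence at most $25$ letters in all.

The edges of $\Wh(W)$ form a cycle through all the vertices $x_j^{\pm1}$ with $j\geq2$. For $j\geq2$ the word $\theta_3(x_j)$ begins and ends with $x_j$, so $\Wh(\theta_3(W))$ contains this cycle. Moreover $\theta_3(W)$ contains $x_2x_1$ and $x_3x_1$, so the vertex $x_1$ has two neighbors on the cycle. This gives a 2-connected graph on all vertices other than $x_1^{-1}$.
\end{proof}

For a nontrivial conjugacy class $g$, put $g_0=g$ and $g_k=\nu_k(g_{k-1})$. Call $g$ \textit{legal} if, for every $k\geq1$, applying $\nu_k$ to $g_{k-1}$ letter by letter yields a cyclically reduced word. Positive words and their inverses are legal. If $g$ is legal, so is $\psi(g)$.

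\begin{proposition}\label{nestFF}
Suppose that $g$ and $g'$ are nontrivial and have representatives in a common proper free factor. If $g$ is legal, then $\psi(g')$ is legal.
\end{proposition}

\begin{proof}
Let $x_i^{\pm1}$ be a letter of $g$, and put $u_k=\nu_k\circ\cdots\circ\nu_1(x_i)$. As $g$ is legal, $u_k^{\pm1}$ is a subword of $g_k$. Fix $k>N$, and write $(a,b)$ for $(a_k,b_k)$. By Lemma \ref{rigid}, Lemma \ref{propagate} and \eqref{linked}, the word $u_k$ is $a$-rigid and contains $ab$.

Thus $\Wh(g_k)\cup\Wh(g'_k)$ contains a 2-connected graph on all vertices except $a^{-1}$, and it contains the edge $\{a^{-1},b\}$. A second neighbor of $a^{-1}$ would make it 2-connected. This is ruled out by Lemma \ref{whitehead}, since $g_k$ and $g'_k$ again lie in a common proper free factor.

It follows that in $g'_k$, every $a$ is followed by $b$ and every $a^{-1}$ is preceded by $b^{-1}$. Deleting these occurrences of $b^{\pm1}$ leaves a cyclic word $w$ whose letter by letter image under $\nu_k$ is exactly $g'_k$. The word $w$ is cyclically reduced, since a cancelling pair in $w$ would produce one in $g'_k$. So $w=g'_{k-1}$, and $\nu_k$ causes no cancellation in it. This holds for all $k>N$, which means that $g'_N=\psi(g')$ is legal.
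\end{proof}

We can now finish the proof. Take a geodesic $B_0,\dots,B_D$ in $\FF_n$ from $\langle x_1\rangle$ to $\psi^{-k}\langle x_1\rangle$. Inclusion is transitive, so the inclusions along a geodesic alternate in direction. Both endpoints have rank one. Hence $D=2m$ is even, and $B_{2i}$ and $B_{2i+2}$ are both conjugate into $B_{2i+1}$.

Choose nontrivial elements $h_i\in B_{2i}$, with $h_0$ conjugate to $x_1$ and $h_m$ conjugate to $\psi^{-k}(x_1)^{\pm1}$. By Proposition \ref{nestFF} and induction, $\psi^i(h_i)$ is legal for each $i$. In particular $\psi^{m-k}(x_1)$ is legal. If $m<k$, then $x_1$ arises from this class by applying $\psi^{k-m}$ without cancellation. That is impossible, because each $\psi(x_i)$ has length greater than $1$. Therefore $D\geq2k$, which proves Theorem \ref{tool}. \qed

\section{Optimality of the Lipschitz Constant}

Let $R_k\in\CV_n$ be the rose whose petals have length $1/n$ and represent $\psi^{-k}(x_1),\dots,\psi^{-k}(x_n)$. The change of marking $R_0\to R_k$ sends the $i$-th petal to the edge path spelled by $\psi^k(x_i)$. So by Theorem \ref{tool},
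\[ d_{\CV}(R_0,R_k)\leq k\log(3n+25),\qquad d_{\FF}(R_0,R_k)\geq2k. \]
Letting $k\to\infty$ gives $\kappa_n\geq2/\log(3n+25)$. Together with Proposition \ref{upper}, this proves Theorem \ref{main}. \qed

\begin{corollary}\label{ratio}
Every fully irreducible $\varphi\in\Out(F_n)$ satisfies
\[ \frac{\tau_{\FF}(\varphi)}{\log\lambda(\varphi)}\leq\frac{2}{\log(n-1)}. \]
The automorphism $\psi$ is fully irreducible, and its ratio is at least $2/\log(3n+25)$.
\end{corollary}

\begin{proof}
By \cite{BH}, $\varphi$ has a train track representative on a graph $G$, and with the Perron--Frobenius metric $d_{\CV}(G,G\cdot\varphi^k)\leq k\log\lambda(\varphi)$. Now apply Proposition \ref{upper}. Since $\tau_{\FF}(\psi)\geq2$, no power of $\psi$ fixes a vertex of $\FF_n$, so $\psi$ is fully irreducible. Its stretch factor is at most $\max_i|\psi(x_i)|\leq3n+25$.
\end{proof}

\section{Least Translation Length on the Free Splitting Graph}

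In this section we prove Theorem \ref{least}. We begin with the facts about laminations that we need; see \cite[Section 3.1]{BFH} for the theory.

A \textit{line} is an unordered pair of distinct points of $\partial F$. An edge of a free splitting partitions $\partial F$ into two clopen sets, and the partition is unchanged when other edges are collapsed. The edge \textit{cuts} a set of lines if it separates the two points of every line in the set. If two edges of a tree cut a set of lines, then so does every edge between them.

An attracting lamination \textit{fills} if no proper free factor carries it. By \cite[Theorem 1.1]{HM}, $\tau_{\FS}(\varphi)>0$ if and only if $\varphi$ has a filling attracting lamination. Fix such a $\varphi$, with filling lamination $\Lambda$. Let $f:G\to G$ be a relative train track map for $\varphi$ on a graph without valence one vertices \cite{BH}. Write $Z$ for its top stratum and $G_-$ for the union of the lower strata.

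Attracting laminations correspond to the exponentially growing strata of a suitable power of $f$, and $\varphi$ permutes cyclically those arising from one stratum of $f$. A lamination from any stratum of that power other than the highest lies in a proper subgraph, so it does not fill. Hence $Z$ is exponentially growing, its transition matrix $M$ is primitive, and $\Lambda$ is its lamination. By a \textit{leaf} we will mean a line that represents a generic leaf of $\Lambda$. Leaves have the following properties:
\begin{enumerate}
\item The set of leaves is invariant under $F$ and under every automorphism representing a power of $\varphi$.
\item A leaf is birecurrent, is not periodic, and crosses every edge of $Z$. No edge of $Z$ cancels when $f$ is applied to it.
\item Given a finite subpath of a line of $\Lambda$, any subpath of a leaf that crosses sufficiently many edges of $Z$ contains a copy of it or of its reverse.
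\end{enumerate}

Let $T$ be the free splitting obtained from the universal cover $\widetilde G$ by collapsing each component of the preimage of $G_-$. Give its edges the Perron--Frobenius lengths, with eigenvalue $\lambda>1$. An automorphism $\Phi$ representing $\varphi^p$ determines a map $f_\Phi:T\to T$, induced by a lift of $f^p$, with $f_\Phi(gx)=\Phi(g)f_\Phi(x)$. By (2), each leaf $\ell$ is a bi-infinite geodesic in $T$, and $f_\Phi$ maps it onto $\Phi\ell$, multiplying lengths by $\lambda^p$.

A \textit{natural edge} of $T$ is a maximal segment whose interior vertices have valence two. The number $q$ of orbits of natural edges is at most $3n-3$. Let $U(E)$ be the set of leaves that cross the natural edge $E$. A leaf that enters a natural edge crosses all of it. Hence, if $f_\Phi(E)$ overlaps $E'$ in a nondegenerate segment, then
\begin{equation}\label{overlap}
\Phi U(E)\subset U(E').
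\end{equation}
Such overlaps define a directed graph $\mathcal D_p$ on the $q$ orbits. It is strongly connected, because $M^p$ is irreducible.

Suppose that $\Phi U(E)\subset U(E)$. Orient $E$, and parametrize each leaf of $U(E)$ by signed distance from the midpoint of $E$. Every leaf of $\Phi U(E)$ contains both $E$ and $f_\Phi(E)$. So the maps $f_\Phi:\ell\to\Phi\ell$, for $\ell\in U(E)$, are all given by one formula
\[ t\mapsto\pm\lambda^pt+\delta. \]
If the sign is $+$, we call $(\Phi,E)$ a \textit{return of period $p$}.

\begin{proposition}\label{return}
If there is a return of period $p$, then $\tau_{\FS}(\varphi)\geq\dfrac{1}{4p(n-1)}$.
\end{proposition}

The proof takes three lemmas. Fix a return $(\Phi,E)$ and put $U=U(E)$. Reversing $E$ if necessary, assume $\delta\geq0$. For $j\geq0$, let
\[ H_j=\langle\, g\in F:\ \Phi^jU\subset gU\,\rangle, \]
and let $A_j$ be the smallest free factor containing $H_j$. From $\Phi U\subset U$ we get $H_j\leq H_{j+1}$ and $\Phi(H_j)\leq H_{j+1}$. Consequently
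\begin{equation}\label{chain}
A_j\leq A_{j+1},\qquad\Phi(A_j)\leq A_{j+1}.
\end{equation}

\begin{lemma}\label{fills}
For $J=q+n-1$, we have $A_J=F$.
\end{lemma}

\begin{proof}
Say that a natural edge lies \textit{ahead of} $E$ on a leaf of $U$ if it occupies parameters $t\geq|E|/2$. The map $t\mapsto\lambda^pt+\delta$ sends $[|E|/2,\infty)$ into its interior. So $f_\Phi(E)$ overlaps a natural edge $E_1$ that lies ahead of $E$ on every leaf of $\Phi U$. Following a shortest path in $\mathcal D_p$, choose natural edges $E_1,\dots,E_j=gE$ with $j\leq q$, such that $f_\Phi(E_i)$ overlaps $E_{i+1}$. By \eqref{overlap} and induction, every leaf of $\Phi^iU$ crosses $E_i$ ahead of $E$. In particular $g\neq1$ and $g\in H_q$.

We claim that a free factor $A$ containing $\Phi^k(g)$ for all $k\geq0$ must be $F$. Take $\ell\in\Phi^jU$, and let $z$ be the midpoint of $E$. The leaf $\Phi^k\ell$ crosses both $E$ and $\Phi^k(g)E$. Let $t_k$ be the parameter of $\Phi^k(g)z$ on it, so that $t_0>0$. The point
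\[ f_\Phi(\Phi^k(g)z)=\Phi^{k+1}(g)f_\Phi(z) \]
has parameter $\lambda^pt_k+\delta$, and lies at distance $\delta$ from $\Phi^{k+1}(g)z$. Hence $t_{k+1}\geq\lambda^pt_k$, and $t_k\to\infty$.

Now let $e$ be an edge of $\widetilde G$ mapping into $E$ without being collapsed. The path from $e$ to $\Phi^k(g)e$ is a subpath of a leaf, and the number of edges of $Z$ that it crosses tends to infinity. Except for initial and terminal pieces of bounded length, it lies in the minimal subtree of $A$. By (3), every finite subpath of a line of $\Lambda$ lifts to the finite core graph of $A$. So $A$ carries $\Lambda$, and the claim follows because $\Lambda$ fills.

If $i\geq q$ and $A_i=A_{i+1}$, then \eqref{chain} shows that $A_i$ contains every $\Phi^k(g)$, so $A_i=F$. Thus the ranks of $A_q,A_{q+1},\dots$ start at $1$ or more, and increase strictly until they reach $n$.
\end{proof}

\begin{lemma}\label{nestFS}
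Let $S,S'$ be adjacent in $\FS_n$, and let $j\in\mathbb Z$. If an edge of $S$ cuts $\Phi^jU$, then an edge of $S'$ cuts $\Phi^{j+J}U$.
\end{lemma}

\begin{proof}
Work in a two-edge splitting that collapses to both $S$ and $S'$. Let $\sigma$ be the given edge of $S$, and let $v$ be the vertex of $S'$ to which it collapses. Suppose that no edge of $S'$ cuts $\Phi^{j+J}U$.

Let $g$ satisfy $\Phi^JU\subset gU$, and put $h=\Phi^j(g)$. Then
\[ \Phi^{j+J}U\subset\Phi^jU\cap h\,\Phi^jU, \]
so both $\sigma$ and $h\sigma$ cut $\Phi^{j+J}U$. Hence no edge of $S'$ lies between them, which gives $hv=v$. Therefore $\Phi^j(H_J)$ lies in the stabilizer of $v$, a proper free factor. This contradicts Lemma \ref{fills}.
\end{proof}

\begin{lemma}\label{bounded}
The intersection in $T$ of all the leaves in $U$ is bounded.
\end{lemma}

\begin{proof}
Otherwise it contains a ray $\rho$ beginning with $E$. Take $\ell\in U$. By birecurrence, $\rho$ crosses a translate $gE\neq E$ in the same direction as it crosses $E$. (If we first find a reversed copy, we apply birecurrence to the subpath spanning $E$ and that copy.) Then $g^{-1}\ell\in U$ contains $\rho$, so $\ell$ contains $g\rho$, and $g\rho\subset\rho$. Thus one end of $\ell$ is fixed by $g$. A birecurrent line with a periodic end is periodic, contrary to (2).
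\end{proof}

\begin{proof}[Proof of Proposition \ref{return}]
Let $S\in\FS_n$ be obtained from $T$ by collapsing everything outside the orbit of $E$. Its edge $E$ cuts $U$. Let $D_k$ be the distance from $S$ to $\Phi^kS$, and put $j=k-JD_k$. By Lemma \ref{nestFS}, an edge of $\Phi^kS$ cuts $\Phi^{JD_k}U$. So an edge of $S$ cuts $\Phi^{-j}U$; that is, $\Phi^{-j}U\subset gU$ for some $g$. Then $U\subset\Phi^j(g)\,\Phi^jU$.

If $j>0$, all leaves of $\Phi^jU$ contain $f_\Phi^j(E)$, which has length $\lambda^{pj}|E|$. By Lemma \ref{bounded}, $j$ is therefore bounded above independently of $k$. Hence $p\,\tau_{\FS}(\varphi)=\lim D_k/k\geq1/J$, and $J\leq4n-4$.
\end{proof}

\textbf{The lower bound in Theorem \ref{least}.} The graph $\mathcal D_1$ has a directed cycle of some length $p\leq q$. Applying \eqref{overlap} around this cycle, and composing with an inner automorphism, we obtain $E$ and a representative $\Phi$ of $\varphi^p$ with $\Phi U(E)\subset U(E)$. Either $(\Phi,E)$ or $(\Phi^2,E)$ is a return, of period at most $6(n-1)$. Proposition \ref{return} gives $\tau_{\FS}(\varphi)\geq1/(24(n-1)^2)$.

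\medskip
\textbf{The upper bound in Theorem \ref{least}.} Choose $r$ coprime to $n$ with $(n-4)/2\leq r<n/2$. One of $(n-1)/2$, $n/2-1$, $n/2-2$ will do. Define
\[ \varphi(x_i)=x_{i+1}\quad(i<n),\qquad\varphi(x_n)=x_1x_{r+1}. \]
This is a train track map on the rose. Its transition matrix is primitive, since the transition graph is strongly connected with cycles of coprime lengths $n$ and $n-r$.

Follow the subword $x_1x_{r+1}$ under iteration. Its second index cycles with period $n$. Its first index runs through $1,\dots,r$, and then cycles through $r+1,\dots,n$. So the lamination contains every $x_ax_b$ with $a>r$, and some $x_ax_b$ for each $a\leq r$. Its Whitehead graph is therefore connected. For a train track map with primitive matrix and connected Whitehead graphs, no finitely generated subgroup of infinite index carries the lamination (\cite[Proposition 2.4]{BFH97}, in the form given in \cite{Kap}). Hence $\tau_{\FS}(\varphi)>0$.

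Let $S_i$ be the splitting dual to the petal $x_i$ of the rose. Say that a splitting is \textit{supported on} a set $I$ of indices if it equals $\alpha S_i$, where $i\in I$, and $\alpha$ preserves $\langle x_j:j\in I\rangle$ and fixes the other basis elements. Such a splitting is adjacent to $S_j$ for every $j\notin I$. A move involving no index of $I$ fixes it. Any other move sends it to a splitting supported on the union of $I$ with the two indices of the move.

Read indices modulo $n$, and let $\beta$ be the shift $x_i\mapsto x_{i+1}$. Then $\varphi^k=\beta^k\mu_{k-1}\cdots\mu_0$, where $\mu_i$ is the move $(x_{-i},x_{r-i})$. Arrange the indices on a circle in the order $0,r,2r,\dots$. Each $\mu_i$ involves a pair of neighbors. Two adjacent pairs are used at times differing by $\pm r$ modulo $n$, hence by at least $r$.

So when $\mu_0,\mu_1,\dots$ are applied to $S_1$, the supporting interval grows at each end at most once in any $r$ consecutive steps. Take $m=\lfloor(n-2)/2\rfloor$ and $k=rm$. Then $\varphi^kS_1$ is supported on at most $2m+1\leq n-1$ indices. It is thus adjacent to some $S_j$, and lies within distance $2$ of $S_1$. Therefore $\tau_{\FS}(\varphi)\leq2/(rm)\leq8/(n-4)^2$. This proves Theorem \ref{least}. \qed

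\section{Translation Lengths in the Torelli Subgroup}

It remains to prove Theorem \ref{torelli}.

\medskip
\textbf{The lower bound.} Let $\varphi\in\IA_n$ have $\tau_{\FS}(\varphi)>0$, and keep the notation of Section 5. By Proposition \ref{return}, it suffices to find a return of period $1$.

Since $f$ acts trivially on $H_1(G)$, its Lefschetz number is $\chi(G)$. Let $G'$ be the union of the noncontractible components of $G_-$. The first homology of each of them injects into $H_1(G)$, so $f$ preserves each one and acts trivially on its homology. A contractible component contributes $0$ or $1$ to the Lefschetz number of $f|G_-$. That number is therefore at least $\chi(G')$. The Hopf trace formula for the pair $(G,G_-)$ now gives
\[ \mathrm{tr}\big(f\,|\,C_1(G,G_-)\big)\geq\mathrm{tr}\big(f\,|\,C_0(G,G_-)\big)+\chi(G')-\chi(G). \]
The first term on the right counts fixed vertices. Also $\chi(G')>\chi(G)$, because $G'$ is a proper subgraph of a connected graph of rank $n$ without valence one vertices.

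So the left side is positive, and some edge $e$ of $Z$ is crossed by $f(e)$ in its own direction. Choose a lift $\tilde e$ in $T$, and a representative $\Phi$ of $\varphi$ for which $f_\Phi(\tilde e)$ crosses $\tilde e$ in its own direction. If $E$ is the natural edge containing $\tilde e$, then $(\Phi,E)$ is a return of period $1$ by \eqref{overlap}.

\medskip
\textbf{The upper bound.} We use a pure braid, as in \cite{BS}. Identify $F$ with the fundamental group of a sphere with $n+1$ punctures, placed in order along a segment. For $1\leq i\leq n$, let $c_i$ be the round curve enclosing punctures $i$ and $i+1$. These curves fill the surface, and two curves whose indices have the same parity are disjoint. Let $\varphi$ be the product of the positive Dehn twists about the odd curves and the negative Dehn twists about the even curves. It is pseudo-Anosov by Penner's theorem \cite{Pen}. It fixes every puncture, so it lies in $\IA_n$.

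Its attracting lamination fills $F$. Indeed, by \cite{Sco}, a proper free factor is the fundamental group of a subsurface of a finite cover. Having infinite index, this subsurface has a nonperipheral boundary curve, which every leaf of the lifted pseudo-Anosov lamination crosses. Hence $\tau_{\FS}(\varphi)>0$.

An arc joining two distinct punctures is dual to a vertex of $\FS_n$, and disjoint arcs give adjacent or equal vertices. Let $\alpha$ be the straight arc joining punctures $1$ and $2$. Each of the two multitwists moves the round disk containing the first $m$ punctures into the round disk containing the first $m+1$. So $\varphi^k(\alpha)$ lies in the disk containing the first $2k+2$ punctures. For $k=\lfloor(n-3)/2\rfloor$, both $\alpha$ and $\varphi^k(\alpha)$ miss the straight arc joining punctures $n$ and $n+1$. Therefore $\tau_{\FS}(\varphi)\leq2/k\leq4/(n-4)$, and Theorem \ref{torelli} follows. \qed

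\end{document}
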